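\documentclass[reqno,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{\bfseries\Large Blow-up dynamics of the harmonic map heat flow:\\[0.5ex]
Conical singularities and uniqueness of tangent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\textbf{Abstract.}
We examine finite-time singularities of the harmonic map heat flow in dimensions
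$n\ge3$ for compact real analytic targets. In similarity variables, curvature and
localization act as external forces, and the Gaussian energy need not decrease.
First, we collect the energy estimates that quantify these forces. Next, we prove a
{\L}ojasiewicz--Simon inequality on the whole space near any asymptotically conical
shrinker. Finally, we show that if one tangent flow is such a shrinker, then it is
the only tangent flow, the singularity is isolated and of type~I, and the map at the
singular time has a unique tangent map. This is a parabolic counterpart of Simon's
theorem on isolated singularities of harmonic maps. In dimension three, it yields
uniqueness of the tangent flow at every type~I singularity. Neither symmetry nor
non-degeneracy is assumed.
\end{small}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

Eells and Sampson \cite{ES} introduced the harmonic map heat flow in order to deform
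maps into harmonic ones when the target has non-positive curvature. For general
targets, smooth solutions can break down in finite time \cite{CG,CD}. In dimensions
$n\ge3$, such singularities are studied by means of Struwe's monotonicity formula
\cite{St,CS}. It shows that parabolic magnifications of the solution converge, along
subsequences, to self-similar objects called \emph{tangent flows}
(see also \cite{GH,LW99,LW}).

This argument leaves open whether the limit depends on the subsequence. If it did,
the solution would resemble different self-similar flows at different scales, and
there would be no blow-up profile. For energy minimizing maps into analytic targets,
Simon \cite{Si} excluded this behavior whenever one tangent map is smooth away from
the origin. White \cite{Wh} showed that Simon's theorem fails for smooth targets, and
Topping \cite{To} constructed winding singularities of the two-dimensional flow, again
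for a smooth target.

We prove the analogue of Simon's theorem for the \emph{harmonic map heat flow}
\begin{equation}\label{HMF}
  \partial_t u=\Delta_g u+A(u)(\nabla u,\nabla u)_g\qquad\text{in }M\times[0,T).
\end{equation}
Here, $(M,g)$ is a Riemannian manifold of dimension $n\ge3$, the map $u$ takes values
in a compact analytic submanifold $N\subset\R^d$, and $A$ is the second fundamental
form of $N$ (with the sign that makes the right-hand side tangent to $N$). In normal
coordinates around a point $x_0\in M$, we set
\[
  u_\lambda(x,t):=u(\lambda x,T+\lambda^2t),\qquad
  w(y,s):=u(e^{-s/2}y,T-e^{-s}).
\]
Tangent flows at $(x_0,T)$ are limits of $u_{\lambda_k}$ with $\lambda_k\to0$. The
function $w$ solves
\begin{equation}\label{RES}
  \partial_sw=\cT(w)+f,\qquad
  \cT(w):=\Delta w-\tfrac12y\cdot\nabla w+A(w)(\nabla w,\nabla w),
\end{equation}
where $f$ is caused by the curvature of $M$. The operator $\cT$ is associated with the
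\emph{Gaussian energy}
\[
  E(w):=\frac12\int_{\R^n}|\nabla w|^2\rho\dd y,\qquad \rho(y):=e^{-|y|^2/4}.
\]
A solution of \eqref{RES} on all of $\R^n$ with bounded derivatives would satisfy the
\emph{energy identity}
\[
  \frac{\mathrm d}{\mathrm ds}E(w)
  =-\int_{\R^n}|\cT(w)|^2\rho\dd y-\int_{\R^n}\cT(w)\cdot f\,\rho\dd y .
\]
Solutions of $\cT(W)=0$ are called \emph{shrinkers}, or quasi-harmonic spheres.
Uniqueness of the tangent flow thus amounts to the convergence of $w(\cdot,s)$ to a
single shrinker as $s\to\infty$.

\paragraph{Results, obstacles, and new ingredients.}
For the mean curvature flow, uniqueness of tangent flows has been proved for compact
shrinkers by Schulze \cite{Sch}, for round cylinders by Colding and Minicozzi
\cite{CM}, and for asymptotically conical shrinkers by Chodosh and Schulze \cite{ChS}.
The last result, which was extended to higher codimension in \cite{LZ}, is the closest
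precedent of our work. Forced flows are treated in \cite{HZ}. For \eqref{HMF}, Fan
\cite{Fa} constructed non-constant corotational shrinkers $\R^n\to\mathbb S^n$ for
$3\le n\le6$. For $n=3$, one of them is stable under corotational perturbations
\cite{BD,BDS}, so the singularities considered here do occur. That stability result
relies on symmetry and on spectral information about a particular shrinker. We are not
aware of an earlier uniqueness theorem for shrinking tangent flows of \eqref{HMF} that
dispenses with such hypotheses.

There are three obstacles. The function $w$ is only defined on growing balls and
solves a non-autonomous equation, so $E$ is not a Lyapunov functional. The space
$\R^n$ is not compact, and $E$ is not analytic on its natural Hilbert space. Lastly,
convergence along a subsequence is only local in $y$.

We deal with the loss of monotonicity by the idea that Knopf, Poiatti, Stange and Yayla
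\cite{KPSY} used for a convective Cahn--Hilliard system. If an external force decays
monotonically and exponentially, its square can be added to the dissipation, and the
{\L}ojasiewicz--Simon argument can be applied to the sum. Earlier forms of this device
appear in \cite{HT,CJ}. In our setting, we cut the solution off at a \emph{fixed radius
in the original variables}. All errors, those due to the cut-off and those due to
curvature, are then dominated by a single force of exactly this kind. In particular,
the cut-off radius does not have to be adapted to the size of the dissipation.

We obtain the following results.
\begin{enumerate}[label=\textbf{(\Roman*)},leftmargin=*]
\item \textbf{Energy estimates and local regularization.}
Section~\ref{S3} provides almost monotonicity and a small-energy estimate. These are
variants of results in \cite{St,CS}, and we prove them in the form that is needed later.

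\item \textbf{A {\L}ojasiewicz--Simon inequality on the whole space.}
In Section~\ref{S4}, we prove such an inequality near every shrinker whose gradient
tends to zero at infinity (Theorem~\ref{THM:LS}). The proof follows Simon's reduction
\cite{Si}. As in \cite{ChS}, the reduction is performed in weighted spaces, but the
resulting inequality only requires closeness in the unweighted $C^1$-norm.

\item \textbf{Convergence to a single tangent flow.}
In Section~\ref{S5}, we show that if one tangent flow is given by such a shrinker and
is attained without loss of energy, then the whole family $u_\lambda$ converges to it,
smoothly away from the space-time origin and with a logarithmic rate
(Theorem~\ref{THM:MAIN}). Propagating the conical structure outwards by a
pseudolocality estimate is an idea taken from \cite{ChS}.

In dimension three, the hypothesis is automatically fulfilled at type~I points. Hence,
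\emph{every type~I singularity of a three-dimensional harmonic map flow into a compact
analytic target has a unique tangent flow} (Theorem~\ref{THM:3D}).
\end{enumerate}
We do not treat singularities with bubbling, tangent flows that are singular at
negative times, or shrinkers whose gradient does not decay, such as cylindrical ones in
dimensions $n\ge4$.

\section{Notation, assumptions, and preliminaries}\label{S2}

\subsection{Notation}
\begin{enumerate}[label=\textbf{(N\arabic*)},leftmargin=*]
\item $B_R$ is the Euclidean ball of radius $R$ about the origin, $B(x,r)$ is a geodesic
ball in $M$, and $P_r(x,t):=\overline{B(x,r)}\times[t-r^2,t]$. We write
$\jy:=(1+|y|^2)^{1/2}$.
\item $L^2_\rho$ and $H^1_\rho$ are the Lebesgue and Sobolev spaces of maps
$\R^n\to\R^d$ for the measure $\rho\dd y$. The inner product and norm of $L^2_\rho$ are
$(\cdot,\cdot)_\rho$ and $\norm{\cdot}_\rho$. The norm
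$\norm{v}_{C^1}:=\sup(|v|+|\nabla v|)$ carries no weight.
\item The letters $c$ and $C$ stand for positive constants whose values may vary.
\end{enumerate}

\subsection{Assumptions}
The following assumptions are in force throughout.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item\label{A1} $(M,g)$ is a smooth Riemannian manifold without boundary of dimension
$n\ge3$, and $x_0\in M$. Completeness is not required.
\item\label{A2} $N$ is a compact real analytic Riemannian manifold without boundary. By
\cite{GJ}, we may regard it as an analytic submanifold of some $\R^d$.
\item\label{A3} $T\in(0,\infty)$, the map $u\in C^\infty(M\times[0,T);N)$ solves
\eqref{HMF}, and $\sup_{t<T}\int_K|\nabla u(t)|^2<\infty$ for every compact $K\subset M$.
(For compact $M$, this bound follows from the monotonicity of the Dirichlet energy.)
\end{enumerate}
We fix $r_*\in(0,1]$ such that $\overline{B(x_0,4r_*)}$ is compact and such that, around
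each $x\in B(x_0,2r_*)$, normal coordinates exist on $B_{r_*}$ and satisfy
$\frac12\delta_{ij}\le g_{ij}\le2\delta_{ij}$.

\subsection{Preliminaries}
\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=*]
\item\label{P1} We remove the constraint $w\in N$ by a device of Hamilton \cite{Ha}. On a
tubular neighborhood $\mathcal U$ of $N$, the nearest point projection $\pi$ and the
involution $\iota(p):=2\pi(p)-p$ are analytic. Let $h$ be the average of the Euclidean
metric and its pull-back by $\iota$. This metric is analytic and is Euclidean at the
points of $N$. As the fixed point set of the isometry $\iota$, the manifold $N$ is
totally geodesic in $(\mathcal U,h)$. Hence, the Christoffel symbols $\Gamma$ of $h$
satisfy $\Gamma(p)(\xi,\xi)=A(p)(\xi,\xi)$ for $p\in N$ and $\xi\in T_pN$. With
$\cL:=\Delta-\frac12y\cdot\nabla$, we can therefore extend $E$ and $\cT$ to maps
$w:\R^n\to\mathcal U$ by
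\[
  E(w):=\frac12\int h(w)(\nabla w,\nabla w)\rho\dd y,\qquad
  \cT(w):=\cL w+\Gamma(w)(\nabla w,\nabla w).
\]
Suppose that $w$ has values in a fixed compact subset of $\mathcal U$, that $\nabla w$ is
bounded, and that $\cL w\in L^2_\rho$. Then, for bounded $\varphi\in H^1_\rho$,
\begin{equation}\label{VAR}
  E'(w)\varphi=-\int h(w)(\cT(w),\varphi)\rho\dd y,\qquad
  |E''(w)(\varphi,\varphi)|\le C\norm{\varphi}_{H^1_\rho}^2,
\end{equation}
where $C$ depends on $w$ only through $\sup|\nabla w|$.

\item We fix $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$. For a center
$z=(x,t')\in B(x_0,2r_*)\times\R$, we use normal coordinates around $x$ and define
\[
  w_z(y,s):=u(e^{-s/2}y,t'-e^{-s}),\quad g_s(y):=g(e^{-s/2}y),\quad
  \chi_s(y):=\chi(e^{-s/2}y/r_*)
\]
whenever $t'-e^{-s}\in[0,T)$. We allow $t'>T$. With
$\mathrm d\mu_s:=\rho\sqrt{\det g_s}\dd y$, we set
\[
  \cE_z(s):=\frac12\int\chi_s^2|\nabla w_z|_{g_s}^2\dd\mu_s,\qquad
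  D_z(s):=\Big(\int\chi_s^2|\partial_sw_z|^2\dd\mu_s\Big)^{1/2}.
\]
The index $z$ is omitted if $z=(x_0,T)$. By \eqref{HMF},
\begin{equation}\label{RESG}
  \partial_sw_z=\Delta_{g_s}w_z+A(w_z)(\nabla w_z,\nabla w_z)_{g_s}
  -\tfrac12y\cdot\nabla w_z .
\end{equation}
Since $g_{ij}(x)=\delta_{ij}+O(|x|^2)$, the function $f$ in \eqref{RES} satisfies
\begin{equation}\label{FORCE}
  |f|\le Ce^{-s}\jy^2\big(|\nabla w|+|\nabla w|^2+|\nabla^2w|\big).
\end{equation}

\item\label{P3} The Ornstein--Uhlenbeck operator $\cL$ is self-adjoint in $L^2_\rho$ with
domain $\cD:=\{v\in H^1_\rho:\cL v\in L^2_\rho\}$. It is diagonalized by the Hermite
polynomials. In particular, its kernel consists of the constants, it has a spectral gap,
and $\cD$ embeds compactly into $H^1_\rho$. It generates the semigroup
\begin{equation}\label{MEHLER}
  S_t\varphi(y)=\int\varphi(e^{-t/2}y+\sigma_t\zeta)\dd\gamma(\zeta),\qquad
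  \sigma_t:=\sqrt{2(1-e^{-t})},
\end{equation}
where $\gamma$ is the standard Gaussian measure on $\R^n$.
\end{enumerate}

\subsection{Useful inequalities}
Analyticity enters through the gradient inequality of {\L}ojasiewicz \cite{Lo}.

\begin{lemma}\label{LEM:LOJ}
If $\Phi$ is real analytic near $0\in\R^m$, there are $\theta\in(0,\frac12)$ and $C>0$ such
that $|\Phi(\xi)-\Phi(0)|^{1-\theta}\le C|\nabla\Phi(\xi)|$ for all $\xi$ near $0$.
\end{lemma}

We also need the Bochner inequality and the interior estimates obtained from parabolic
$L^p$ and Schauder theory (see, e.g., \cite{LW}).

\begin{lemma}\label{LEM:INT}
Over $B(x_0,3r_*)$, the following statements hold for smooth solutions of \eqref{HMF}.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item The function $q:=|\nabla u|^2$ satisfies $(\partial_t-\Delta_g)q\le Cq(1+q)$.
\item If $r\le r_*$, $a\le a_0$, and $|\nabla u|\le a/r$ on $P_r(z)$, then
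$r^m|\nabla^mu(z)|\le C(m,a_0)\,a$ for all $m\ge1$.
\end{enumerate}
On a Euclidean domain, we have $(\partial_t-\Delta)q\le Cq^2$, and \textnormal{(ii)} holds
for all $r>0$.
\end{lemma}

\section{Energy estimates and local regularization}\label{S3}

\subsection{Energy estimates}

\begin{lemma}\label{LEM:EN}
There are $s_*\ge1$ and $C,C_0>0$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item For every center $z$ and all $s_*\le s_1\le s_2$ at which $\cE_z$ is defined,
\begin{equation}\label{MONO}
  \cE_z(s_2)\le C\big(\cE_z(s_1)+e^{-s_1}\big).
\end{equation}
\item For $x\in B(x_0,2r_*)$, $r\le r_*$ and $t\in[T/2,T)$,
\begin{equation}\label{MORREY}
  r^{2-n}\int_{B(x,r)}|\nabla u(t)|^2\le C .
\end{equation}
\item For $s\ge s_*$ and $R\ge0$,
\begin{gather}
  \int_{R\le|y|<r_*e^{s/2}}\jy^2|\nabla w|^2\rho\dd y\le\frac{C}{1+R^2},\label{TAIL}\\
  \cE'(s)+\tfrac12D(s)^2\le C_0e^{-s}.\label{ENERGY}
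\end{gather}
\end{enumerate}
In particular, $\Theta:=\lim_{s\to\infty}\cE(s)$ exists and
$\int_{s_*}^\infty D^2\dd s<\infty$.
\end{lemma}

\begin{proof}
The Gauss lemma gives $g_s^{ij}y_j=y_i$. Thus, the right-hand side of \eqref{RESG} is the
component of $\rho^{-1}\operatorname{div}_{g_s}(\rho\nabla w_z)$ tangent to $N$.
Integrating by parts, we obtain
\[
  \cE_z'=-D_z^2
  -2\int\chi_s\langle\nabla\chi_s,\nabla w_z\rangle_{g_s}\cdot\partial_sw_z\dd\mu_s
  +\frac12\int\partial_s\big(\chi_s^2g_s^{ij}\sqrt{\det g_s}\big)\,
  \partial_iw_z\cdot\partial_jw_z\,\rho\dd y .
\]
We have $|\nabla\chi_s|^2\le Ce^{-s}$. The $s$-derivative in the last integral is bounded by
$Ce^{-s}|y|^2$, because the first derivatives of $g$ and $\chi$ vanish at the origin. By
Young's inequality,
\begin{equation}\label{PRE}
  \cE_z'+\tfrac12D_z^2\le Ce^{-s}I_z,\qquad
  I_z(s):=\int_{|y|<r_*e^{s/2}}\jy^2|\nabla w_z|^2\rho\dd y .
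\end{equation}
Choose $s_*\ge1$ such that $e^{-s_*}\le T/2$ and such that $\chi_s=1$ on
$\{|y|^2\le4ns\}$ for $s\ge s_*$. On this set, $\jy^2\le Ce^{s/2}$. On its complement,
$\jy^2\rho\le Ce^{-ns/2}$, while \ref{A3} gives $\int|\nabla w_z|^2\dd y\le Ce^{(n-2)s/2}$.
Hence, $I_z\le Ce^{s/2}\cE_z+C$, and \eqref{MONO} follows from Gronwall's lemma.

For $r\le e^{-s_*/2}$, estimate \eqref{MORREY} follows from \eqref{MONO} with
$z=(x,t+r^2)$, $s_1=s_*$ and $s_2=-2\log r$, since $\cE_z(s_*)\le C$ by \ref{A3}. For larger
$r$, it follows directly from \ref{A3}. In rescaled form, \eqref{MORREY} reads
$\int_{B_R}|\nabla w|^2\dd y\le CR^{n-2}$ for $R\le r_*e^{s/2}$. Summation over dyadic annuli
yields \eqref{TAIL}. Finally, \eqref{PRE} and \eqref{TAIL} with $R=0$ imply \eqref{ENERGY}.
\end{proof}

\subsection{Local regularization}

\begin{lemma}\label{LEM:REG}
For every $\eta>0$, there are $\delta,r_0>0$ and $\Lambda\ge8$ such that the following
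holds. If $x\in B(x_0,r_*)$, $t_0\in[T/2,T)$, $r\le r_0$, and
\[
  r^{2-n}\int_{B(x,\Lambda r)}|\nabla u(t_0)|^2\le\delta,
\]
then $r|\nabla u|+r^2|\nabla^2u|+r^2|\partial_tu|\le\eta$ at all points of
$B(x,r)\times[t_0+\frac12r^2,t_0+2r^2]$ with $t<T$.
\end{lemma}

\begin{proof}
We require $\Lambda r_0\le r_*$ and $3r_0^2\le e^{-s_*}$, and we only consider times $t<T$.
Let $x'\in B(x,4r)$, $t\in[t_0+\frac18r^2,t_0+2r^2]$ and $0<\sigma\le r$. We apply
\eqref{MONO} with $z=(x',t+\sigma^2)$, $e^{-s_2}=\sigma^2$, and
$e^{-s_1}=t+\sigma^2-t_0\in[\frac18r^2,3r^2]$. The ball $B(x,\Lambda r)$ contributes at most
$C\delta$ to $\cE_z(s_1)$. Its complement has distance at least $\Lambda r/2$ from $x'$, and
contributes at most $C/\Lambda$ by \eqref{MORREY} and dyadic summation. Therefore, with
$q=|\nabla u|^2$,
\begin{equation}\label{SMALL}
  \sigma^{2-n}\int_{B(x',\sigma)}q(t)\le\omega:=C\big(\delta+\Lambda^{-1}+r_0^2\big).
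\end{equation}

We now use Schoen's point selection argument \cite{Sc}. Let
$z_0\in B(x,2r)\times[t_0+\frac14r^2,t_0+2r^2]$ with $q(z_0)>0$. Choose
$\sigma_0\in[0,r/4)$ maximizing $(r/4-\sigma)^2\max_{P_\sigma(z_0)}q$, and let $q_1=q(z_1)$
be the maximum of $q$ on $P_{\sigma_0}(z_0)$. With $\sigma_1:=(r/4-\sigma_0)/2$, we have
$q\le4q_1$ on $P_{\sigma_1}(z_1)$. Set $\sigma:=\min\{\sigma_1,q_1^{-1/2}\}$. By
Lemma~\ref{LEM:INT}(i), $(\partial_t-\Delta_g)q\le C\sigma^{-2}q$ on $P_\sigma(z_1)$. The
parabolic mean value inequality and \eqref{SMALL} give
\[
  q_1\le C\sigma^{-n-2}\int_{P_\sigma(z_1)}q\le C\omega\sigma^{-2}.
\]
If $C\omega<1$, this forces $\sigma=\sigma_1$, and so
$(r/4)^2q(z_0)\le4\sigma_1^2q_1\le C\omega$. As $\omega$ can be made arbitrarily small, the
claim follows from Lemma~\ref{LEM:INT}(ii) and \eqref{HMF}.
\end{proof}

\section{A {\L}ojasiewicz--Simon inequality for conical shrinkers}\label{S4}

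\subsection{Conical shrinkers}

\begin{definition}[Conical shrinker]
A \textbf{shrinker} is a smooth map $W:\R^m\to N$ with $\cT(W)=0$. Equivalently,
$U(x,t):=W(x/\sqrt{-t})$ solves \eqref{HMF} on $\R^m\times(-\infty,0)$. A shrinker is called
\textbf{conical} if $|\nabla W(y)|\to0$ as $|y|\to\infty$.
\end{definition}

If $U$ extends smoothly to $t=0$ away from $x=0$, then $W$ is conical, since
$|\nabla W(y)|=|y|^{-1}|\nabla U(y/|y|,-|y|^{-2})|$. Thus, all self-similar flows with an
isolated singularity are covered. In the rest of this section, $W:\R^n\to N$ is a fixed
conical shrinker.

\begin{lemma}\label{LEM:DEC}
It holds that $|\nabla W|+|\nabla^2W|\le C\jy^{-1/2}$. Moreover, there is a map
$W_\infty:\mathbb S^{n-1}\to N$ with $|W(y)-W_\infty(y/|y|)|\le C|y|^{-1/2}$.
\end{lemma}

\begin{proof}
Let $q:=|\nabla W|^2$. The Bochner inequality for $U$ at $t=-1$ reads $\cL q\ge q-Cq^2$.
Hence, $(\cL-\frac12)q\ge0$ outside some ball $B_R$. On the other hand,
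$(\cL-\frac12)|y|^{-1}=(3-n)|y|^{-3}\le0$. Both functions tend to zero at infinity, so the
maximum principle yields $q\le C|y|^{-1}$ outside $B_R$. Lemma~\ref{LEM:INT}(ii), applied to
$U$ on $P_1(y,-1)$, gives the bound on $\nabla^2W$. The equation $\cT(W)=0$ now implies
$|y\cdot\nabla W|\le C\jy^{-1/2}$, and we integrate along rays.
\end{proof}

\subsection{The linear operator}

We introduce the Banach spaces
\begin{align*}
  Y&:=\big\{\varphi\in C(\R^n;\R^d):\norm{\varphi}_Y:=\sup\jy^{1/2}|\varphi|<\infty\big\},\\
  X&:=\big\{v\in C^1(\R^n;\R^d):
  \norm{v}_X:=\sup|v|+\sup\jy^{1/2}|\nabla v|+\norm{\cL v}_Y<\infty\big\},
\end{align*}
where $\cL v$ is taken in the sense of distributions and is required to belong to $Y$. Note
that $X\subset\cD$.

\begin{lemma}\label{LEM:FRED}
The operator $\cL:X\to Y$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
By \ref{P3}, the kernel consists of the constants, and the range is contained in
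$Y_0:=\{\varphi\in Y:\int\varphi\rho\dd y=0\}$. The kernel has dimension $d$, and $Y_0$ is
closed of codimension $d$. It thus suffices to show that the range equals $Y_0$.

Let $\varphi\in Y_0$ with $\norm{\varphi}_Y\le1$. By the spectral gap,
$v:=-\int_0^\infty S_t\varphi\dd t$ belongs to $\cD$ and solves $\cL v=\varphi$. From
\eqref{MEHLER}, we get
\[
  \nabla S_t\varphi(y)=\frac{e^{-t/2}}{\sigma_t}
  \int\varphi(e^{-t/2}y+\sigma_t\zeta)\otimes\zeta\dd\gamma(\zeta).
\]
Moreover,
$\langle e^{-t/2}y+\sigma_t\zeta\rangle^{-1/2}
\le C\langle\zeta\rangle^{1/2}e^{t/4}\jy^{-1/2}$. Consequently,
\begin{equation}\label{SG}
  |S_t\varphi(y)|\le Ce^{t/4}\jy^{-1/2},\qquad
  |\nabla S_t\varphi(y)|\le C\sigma_t^{-1}e^{-t/4}\jy^{-1/2}.
\end{equation}
The second bound is integrable in $t$. Hence, $v\in C^1$ and $|\nabla v|\le C\jy^{-1/2}$.

For $t\ge1$, the formula for the gradient also gives $|\nabla S_t\varphi|\le Ce^{-t/2}$. As
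$S_t\varphi$ has mean zero, it follows that $|S_t\varphi(y)|\le Ce^{-t/2}\jy$. We use this for
$t\ge1+2\log\jy$, and the first bound in \eqref{SG} for smaller $t$. Integration in $t$ yields
$|v(y)|\le C$, so that $v\in X$.
\end{proof}

The linearization of $\cT$ at $W$ is $J=\cL+\mathcal B$, where
\[
  \mathcal Bv:=2\Gamma(W)(\nabla W,\nabla v)+\big(\Gamma'(W)v\big)(\nabla W,\nabla W).
\]

\begin{lemma}\label{LEM:ISO}
There are $m\ge0$ and $\psi_1,\dots,\psi_m\in C_c^\infty(\R^n;\R^d)$ such that, with
$Qv:=\sum_i(v,\psi_i)_\rho\,\psi_i$, the operator $J+Q$ is an isomorphism both from $\cD$ onto
$L^2_\rho$ and from $X$ onto $Y$.
\end{lemma}

\begin{proof}
The operator $\mathcal B:H^1_\rho\to L^2_\rho$ is bounded. By \ref{P3}, $J:\cD\to L^2_\rho$ is
therefore Fredholm of index zero. Since $\cT(W)=0$ and $h(W)$ is Euclidean, \eqref{VAR} gives
$E''(W)(v,\varphi)=-(Jv,\varphi)_\rho$ for $v,\varphi\in C_c^\infty$. As $C_c^\infty$ is dense in
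$H^1_\rho$, we conclude that $J$ is symmetric on $\cD$.

Let $\phi_1,\dots,\phi_m$ be an orthonormal basis of $\ker J$. These functions are smooth. We set
$\psi_i:=\chi(\cdot/R)\phi_i$ with $R$ so large that the matrix $((\psi_i,\phi_j)_\rho)_{ij}$ is
invertible. Suppose that $v\in\cD$ and $Jv+Qv=0$. Testing with the $\phi_j$ shows that
$(v,\psi_i)_\rho=0$ for all $i$. Then $v\in\ker J$, and the invertibility of the matrix gives
$v=0$. As $Q$ has finite rank, $J+Q:\cD\to L^2_\rho$ is an isomorphism.

By Lemma~\ref{LEM:DEC}, $|\mathcal Bv|\le C\jy^{-1}\norm{v}_X$. Bounded subsets of $X$ are bounded
in $W^{2,p}_\loc$ for every $p<\infty$, and are thus precompact in $C^1_\loc$. Hence,
$\mathcal B+Q:X\to Y$ is compact. By Lemma~\ref{LEM:FRED}, $J+Q:X\to Y$ has index zero. It is
injective because $X\subset\cD$.
\end{proof}

\subsection{The inequality}

\begin{theorem}[{\L}ojasiewicz--Simon inequality]\label{THM:LS}
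Let $W:\R^n\to N$ be a conical shrinker. Then there are $\theta\in(0,\frac12)$ and
$\varepsilon,C>0$ such that
\[
  |E(W+v)-E(W)|^{1-\theta}\le C\norm{\cT(W+v)}_\rho
\]
for all $v\in C_c^\infty(\R^n;\R^d)$ with $\norm{v}_{C^1}\le\varepsilon$.
\end{theorem}

\begin{proof}
We consider
\[
  \cN(v):=\cT(W+v)+Qv
  =\cL v+\Gamma(W+v)\big(\nabla(W+v),\nabla(W+v)\big)-\Gamma(W)(\nabla W,\nabla W)+Qv .
\]
The Taylor series of $\Gamma$ and $h$ converge uniformly on balls of a fixed radius about the
points of the compact set $N$. Together with Lemma~\ref{LEM:DEC}, this shows that $\cN:X\to Y$ and
$v\mapsto E(W+v)$ are analytic near $0\in X$. We have $\cN(0)=0$ and $\cN'(0)=J+Q$. By
Lemma~\ref{LEM:ISO} and the analytic inverse function theorem, there is an analytic map $\Psi$
from a neighborhood of $0\in\R^m$ into $X$ with
\[
  \Psi(0)=0,\qquad \cN(\Psi(\xi))=\sum_i\xi_i\psi_i .
\]
The function $\Phi(\xi):=E(W+\Psi(\xi))$ is analytic. Let $\theta$ be its exponent from
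Lemma~\ref{LEM:LOJ}. (If $m=0$, then $\Psi=0$, and any $\theta\in(0,\frac12)$ will do.)

Now let $v$ be as in the statement, and set
\[
  a:=\norm{\cT(W+v)}_\rho,\qquad \xi_i:=(v,\psi_i)_\rho,\qquad \hat v:=\Psi(\xi).
\]
For small $\varepsilon$, the function $\hat v$ is well-defined and
$\norm{\hat v}_{C^1}\le C\varepsilon$. Since $\cN(\hat v)=Qv$, we have
\begin{equation}\label{TWO}
  \cN(v)-\cN(\hat v)=\cT(W+v),\qquad \cT(W+\hat v)=Q(v-\hat v).
\end{equation}
As $\nabla W$ is bounded, the mean value theorem yields the pointwise estimate
\[
  \big|\cN(v)-\cN(\hat v)-(J+Q)(v-\hat v)\big|
  \le C\varepsilon\big(|v-\hat v|+|\nabla v-\nabla\hat v|\big).
\]
By Lemma~\ref{LEM:ISO}, $\norm{v-\hat v}_{H^1_\rho}\le Ca+C\varepsilon\norm{v-\hat v}_{H^1_\rho}$.
For small $\varepsilon$, we infer from this and \eqref{TWO} that
\[
  \norm{v-\hat v}_{H^1_\rho}\le Ca,\qquad \norm{\cT(W+\hat v)}_\rho\le Ca .
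\]
In view of \eqref{VAR}, the chain rule and a Taylor expansion at $W+\hat v$ give
\[
  |\nabla\Phi(\xi)|\le Ca,\qquad |E(W+v)-\Phi(\xi)|\le Ca^2 .
\]
Lemma~\ref{LEM:LOJ} thus implies $|E(W+v)-E(W)|^{1-\theta}\le C(a+a^{2-2\theta})$. This proves
the claim if $a\le1$. If $a>1$, the claim holds because $E(W+v)$ is bounded.
\end{proof}

\section{Convergence to a single tangent flow}\label{S5}

We now impose a condition on one sequence of magnifications.
\begin{enumerate}[label=\textbf{(B)},leftmargin=*]
\item\label{B} There are a conical shrinker $W:\R^n\to N$ and a sequence $\lambda_k\to0$ such
that, with $U(x,t)=W(x/\sqrt{-t})$,
\[
  u_{\lambda_k}\to U\quad\text{and}\quad\nabla u_{\lambda_k}\to\nabla U
  \qquad\text{in }L^2_\loc(\R^n\times(-\infty,0)).
\]
\end{enumerate}
No bound on the blow-up rate is assumed. We set $s_k:=-2\log\lambda_k$.

\begin{lemma}\label{LEM:SMOOTH}
Suppose that \ref{B} holds. Then, along a subsequence, $w(\cdot,s_k+\cdot)\to W$ in
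$C^\infty_\loc(\R^n\times\R)$. Moreover, $\Theta=E(W)$.
\end{lemma}

\begin{proof}
Along a subsequence, $\nabla u_{\lambda_k}(t')\to\nabla U(t')$ in $L^2_\loc(\R^n)$ for almost every
$t'<0$. Let $\delta$ and $\Lambda$ be given by Lemma~\ref{LEM:REG} for $\eta=1$, and fix $(x,t)$
with $t<0$. For small $r$, pick such a time $t'$ in $(t-\frac32r^2,t-r^2)$. Since $U$ is smooth,
\[
  r^{2-n}\int_{|x'-x|<2\Lambda r}|\nabla U(x',t')|^2\dd x'\le Cr^2 .
\]
If $r$ is small and $k$ is large, Lemma~\ref{LEM:REG} therefore applies at the point $\lambda_kx$,
the time $T+\lambda_k^2t'$, and the radius $\lambda_kr$. It bounds $\nabla u_{\lambda_k}$ near
$(x,t)$, uniformly in $k$. By Lemma~\ref{LEM:INT}(ii), $u_{\lambda_k}\to U$ in
$C^\infty_\loc(\R^n\times(-\infty,0))$, which is the first claim. Together with \eqref{TAIL}, it
implies $\cE(s_k)\to E(W)$.
\end{proof}

The next lemma shows that closeness to $W$ on one large ball spreads at an exponential speed.

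\begin{lemma}\label{LEM:PROP}
Let $W$ be a conical shrinker and $\eta\in(0,1)$. Then there are $R_1\ge1$, $\delta_1\in(0,1)$,
$C_1>0$, and $s^*\ge s_*$ with $R_1e^{-s^*/2}\le r_*/4$, such that the following holds. If
$s^*\le s_0\le s_1$ and
\begin{equation}\label{CORE}
  \norm{w(s)-W}_{C^1(B_{2R_1})}\le\delta_1\qquad\text{for all }s\in[s_0,s_1],
\end{equation}
then, for all $s\in[s_0+3,s_1]$ and $|y|\le R(s):=R_1e^{(s-s_0)/2}$,
\begin{equation}\label{OUT}
  |w-W|+|\nabla w-\nabla W|\le\eta,\qquad \jy|\nabla w|+|\nabla^2w|\le C_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta'\in(0,1)$, and let $\delta,r_0,\Lambda$ be the corresponding constants of
Lemma~\ref{LEM:REG}. We take $R_1\ge4\Lambda$ large, $\delta_1$ small, and then $s^*$ so large that
$e^{-s^*/2}\le r_0$ and $R_1e^{-s^*/2}\le r_*/4$.

If $|y|\le\sqrt2R_1$, then \eqref{OUT} follows from \eqref{CORE} with $\delta_1\le\eta$ and from
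Lemma~\ref{LEM:INT}(ii), applied on the cylinder of radius $\frac12e^{-s/2}$ at
$(e^{-s/2}y,T-e^{-s})$.

Now let $\sqrt2R_1\le|y|\le R(s)$. We define
\[
  \sigma:=s-2\log(|y|/R_1)\in[s_0,s-\log2],\qquad y_0:=R_1y/|y|,\qquad r:=e^{-\sigma/2},
\]
as well as $x:=ry_0=e^{-s/2}y$ and $t_0:=T-r^2$. By \eqref{CORE} at time $\sigma$ and
Lemma~\ref{LEM:DEC},
\[
  r^{2-n}\int_{B(x,\Lambda r)}|\nabla u(t_0)|^2
  \le C\int_{|y'-y_0|<2\Lambda}|\nabla w(y',\sigma)|^2\dd y'
  \le C\Lambda^n\big(\delta_1^2+R_1^{-1}\big)\le\delta,
\]
provided that $R_1$ is large and $\delta_1$ is small. Lemma~\ref{LEM:REG} thus bounds
$r|\nabla u|+r^2|\nabla^2u|+r^2|\partial_tu|$ by $\eta'$ on $\{x\}\times[T-\frac12r^2,T)$. This
segment contains the point $(x,T-e^{-s})$, and its initial point corresponds to
$(\sqrt2y_0,\sigma+\log2)$. As $e^{-s/2}/r=R_1/|y|$, we obtain
\begin{gather*}
  |\nabla w(y,s)|\le C\eta'R_1/|y|,\qquad |\nabla^2w(y,s)|\le C\eta',\\
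  |w(y,s)-w(\sqrt2y_0,\sigma+\log2)|\le\eta'.
\end{gather*}
Since $\sigma+\log2\in[s_0,s_1]$, \eqref{CORE} gives
$|w(\sqrt2y_0,\sigma+\log2)-W(\sqrt2y_0)|\le\delta_1$. Lemma~\ref{LEM:DEC} gives
$|W(\sqrt2y_0)-W(y)|+|\nabla W(y)|\le CR_1^{-1/2}$. Altogether,
\[
  |w-W|+|\nabla w-\nabla W|\le C\big(\eta'+\delta_1+R_1^{-1/2}\big)\qquad\text{at }(y,s),
\]
where $C$ is independent of $\eta'$, $\delta_1$ and $R_1$. Choosing first $\eta'$, and then $R_1$
and $\delta_1$, we arrive at \eqref{OUT}.
\end{proof}

\begin{theorem}[Uniqueness of the tangent flow]\label{THM:MAIN}
Suppose that \ref{A1}--\ref{A3} and \ref{B} hold. Then there are $r_1>0$, $t_1<T$ and $\kappa>0$
such that the following statements hold for all integers $m\ge1$ and all $R>0$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item In normal coordinates around $x_0$,
\[
  |\nabla^mu(x,t)|\le C_m\big(|x|+\sqrt{T-t}\big)^{-m}\qquad\text{on }B_{r_1}\times[t_1,T).
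\]
In particular, $u$ extends smoothly to $t=T$ on $B_{r_1}\setminus\{0\}$.
\item With $U(x,0):=W_\infty(x/|x|)$, we have
\[
  u_\lambda\to U\quad\text{in }
  C^\infty_\loc\big((\R^n\times(-\infty,0])\setminus\{(0,0)\}\big)\quad\text{as }\lambda\to0 .
\]
Hence, $U$ is the only tangent flow of $u$ at $(x_0,T)$, and $W_\infty(x/|x|)$ is the only tangent
map of $u(\cdot,T)$ at $x_0$.
\item For large $s$, it holds that $\norm{w(s)-W}_{C^m(B_R)}\le C_{m,R}\,s^{-\kappa}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: Choice of constants.}
Let $\theta$ and $\varepsilon$ be given by Theorem~\ref{THM:LS}. We fix $\eta\in(0,1)$ with
$(1+\sup|\nabla\chi|)\eta\le\varepsilon$, and we take $R_1,\delta_1,C_1,s^*$ from
Lemma~\ref{LEM:PROP}. By the Arzel\`a--Ascoli theorem, there is $\delta_2>0$ such that
\begin{equation}\label{INTERP}
  \norm{w(s)-W}_{L^2(B_{2R_1})}\le\delta_2\quad\Longrightarrow\quad
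  \norm{w(s)-W}_{C^1(B_{2R_1})}\le\tfrac12\delta_1
\end{equation}
whenever \eqref{OUT} holds on $B_{2R_1}$.

Let $\ell\ge3$, and set $s_0:=s_k-\ell$. By Lemma~\ref{LEM:SMOOTH}, for fixed $\ell$ and all large
$k$, we have $s_0\ge s^*$ and $\norm{w(s)-W}_{C^1(B_{2R_1})}\le\frac12\delta_1$ on $[s_0,s_k]$. Let
$\bar s\in(s_k,\infty]$ be the supremum of all $s_1$ for which \eqref{CORE} holds. Then \eqref{OUT}
holds for $s\in[s_k,\bar s)$, and $R(s)\ge4R_1$ for these $s$. The part of the external force is
played by
\[
  b(s):=\frac1{R(s)}=\frac{e^{-(s-s_0)/2}}{R_1}.
\]
Since $R(s)e^{-s/2}=R_1e^{-s_0/2}\le r_*/4$, we have $\chi_s=1$ on $B_{R(s)}$ and
$e^{-s}\le b(s)^2\le1$ for $s\ge s_0$. In Steps~2 and~3, all constants are independent of $k$ and
$\ell$.

\textbf{Step 2: The cut-off.}
For $s\in[s_k,\bar s)$, we define
\[
  \tilde w(s):=W+\chi\big(\cdot/R(s)\big)\big(w(s)-W\big).
\]
By \eqref{OUT}, $\norm{\tilde w-W}_{C^1}\le\varepsilon$. On $B_{R(s)/2}$, we have $\tilde w=w$, and
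so \eqref{RES}, \eqref{FORCE} and \eqref{OUT} give
$|\cT(\tilde w)|\le|\partial_sw|+Ce^{-s}\jy^2$. Outside this ball, \eqref{OUT} and
Lemma~\ref{LEM:DEC} give $|\nabla\tilde w|\le C$ and $|\cT(\tilde w)|\le C\jy$. As
$\int_{|y|\ge R(s)/2}\jy^2\rho\dd y\le Cb^2$, we infer that
\[
  \norm{\cT(\tilde w)}_\rho\le C(D+b).
\]
On $B_{R(s)/2}$, the integrands of $\cE(s)$ and $E(\tilde w)$ differ by at most
$Ce^{-s}|y|^2|\nabla w|^2\rho$. The complement of this ball contributes at most $Cb^2$ to either
quantity, where we use \eqref{TAIL} for $\cE(s)$. Hence, $|\cE-E(\tilde w)|\le Cb^2$. Since
$\Theta=E(W)$ and $b^{2-2\theta}\le b$, Theorem~\ref{THM:LS} yields
\begin{equation}\label{LSF}
  |\cE(s)-\Theta|^{1-\theta}\le C\big(D(s)+b(s)\big)\qquad\text{for }s\in[s_k,\bar s).
\end{equation}

\textbf{Step 3: Adding the force to the dissipation.}
With $C_0$ from \eqref{ENERGY}, we set
\[
  H(s):=\cE(s)-\Theta+\big(C_0+\tfrac12\big)b(s)^2\qquad\text{for }s\ge s_0 .
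\]
Because of $(b^2)'=-b^2$ and $e^{-s}\le b^2$, estimate \eqref{ENERGY} gives
\begin{equation}\label{HDEC}
  H'\le-\tfrac12\big(D^2+b^2\big)\qquad\text{on }[s_0,\infty).
\end{equation}
Thus, $H$ decreases strictly to zero, and it is in particular positive. On $[s_k,\bar s)$,
\eqref{LSF} implies $H^{1-\theta}\le C(D+b)$. Consequently,
\begin{equation}\label{HODE}
  -(H^\theta)'=\theta H^{\theta-1}(-H')\ge c\,(D+b),\qquad H'\le-cH^{2-2\theta},
\end{equation}
and therefore
\begin{equation}\label{LONE}
  \int_s^{\bar s}D\dd s'\le CH(s)^\theta\qquad\text{for }s\in[s_k,\bar s).
\end{equation}

\textbf{Step 4: The solution remains close to $W$.}
Since $\norm{\partial_sw}_{L^2(B_{2R_1})}\le CD$, we deduce from \eqref{LONE} that
\[
  \norm{w(s)-W}_{L^2(B_{2R_1})}
  \le\norm{w(s_k)-W}_{L^2(B_{2R_1})}+C\big(|\cE(s_k)-\Theta|+e^{-\ell}\big)^\theta
\]
for $s\in[s_k,\bar s)$. We first choose $\ell$ and then $k$ so large that the right-hand side is at
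most $\delta_2$. By \eqref{INTERP}, \eqref{CORE} then holds on $[s_k,\bar s)$ with $\frac12\delta_1$
in place of $\delta_1$. By continuity, $\bar s$ cannot be finite.

\textbf{Step 5: Conclusion.}
We keep $k$ and $\ell$ fixed. Now \eqref{OUT} holds for all $s\ge s_k$. In the original variables,
this means that
\[
  |\nabla u(x,t)|\le C\big(|x|+\sqrt{T-t}\big)^{-1}\qquad
  \text{for }|x|\le R_1e^{-s_0/2},\ t\in[T-e^{-s_k},T).
\]
Lemma~\ref{LEM:INT}(ii), applied on cylinders of radius $c(|x|+\sqrt{T-t})$, gives (i).

The second inequality in \eqref{HODE} yields $H(s)\le Cs^{-1/(1-2\theta)}$. By \eqref{LONE}, $w(s)$
converges in $L^2(B_R)$ for every $R$. The limit is $W$ by Lemma~\ref{LEM:SMOOTH}, and
\[
  \norm{w(s)-W}_{L^2(B_R)}\le C_R\,s^{-\theta/(1-2\theta)}\qquad\text{for large }s .
\]
By (i), all derivatives of $w(s)$ are bounded on $B_R$. Interpolation proves (iii) for any
$\kappa<\theta/(1-2\theta)$.

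Finally, (i) and \eqref{HMF} show that the family $u_\lambda$ is precompact as $\lambda\to0$ in the
topology of (ii). By (iii), every limit equals $U$ for $t<0$. By continuity and
Lemma~\ref{LEM:DEC}, it also equals $U$ for $t=0$. This proves (ii).
\end{proof}

It remains to verify \ref{B} in dimension three. We say that $u$ is of \emph{type~I} at $x_0$ if
$\sqrt{T-t}\,|\nabla u(x,t)|$ is bounded for $x$ near $x_0$ and $t\in[0,T)$.

\begin{theorem}[Type~I singularities]\label{THM:3D}
Suppose that \ref{A1}--\ref{A3} hold and that $u$ is of type~I at $x_0$. Assume that $n=3$ or, more
generally, that every shrinker $\R^{n-1}\to N$ with bounded gradient is constant.

Then \ref{B} is fulfilled, and all conclusions of Theorem~\ref{THM:MAIN} hold. If $M$ is compact and
$u$ is of type~I at every point, then $u$ extends smoothly to $t=T$ outside a finite set.
\end{theorem}

\begin{proof}
We first check that the case $n=3$ is included. Let $W:\R^2\to N$ be a shrinker with bounded
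gradient. By Lemma~\ref{LEM:INT}(ii), its second derivatives are bounded as well. Since
$\cT(W)=0$, the function
\[
  \lambda\mapsto E\big(W(\lambda\,\cdot)\big)
  =\frac12\int_{\R^2}|\nabla W(y)|^2e^{-|y|^2/(4\lambda^2)}\dd y
\]
is stationary at $\lambda=1$. Hence, $\int|y|^2|\nabla W|^2\rho\dd y=0$, and $W$ is constant.

By the type~I bound and Lemma~\ref{LEM:INT}(ii), there are $s_k\to\infty$ such that
$w(\cdot,s_k+\cdot)$ converges in $C^\infty_\loc(\R^n\times\R)$. Since $\int^\infty D^2\dd s<\infty$,
the limit does not depend on $s$. By \eqref{RES} and \eqref{FORCE}, it is a shrinker $W$ with
bounded gradient. To obtain \ref{B}, we have to show that $W$ is conical.

Suppose that $|\nabla W(y_j)|\ge c>0$, where $|y_j|\to\infty$ and $y_j/|y_j|\to\nu$. The flows
$U_j(x,t):=W((x+y_j)/\sqrt{-t})$ satisfy $|\nabla U_j|\le C/\sqrt{-t}$. Along a subsequence, they
converge in $C^\infty_\loc(\R^n\times(-\infty,0))$ to a solution $V$ of \eqref{HMF} with the same
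bound and with $|\nabla V(0,-1)|\ge c$. Dividing the identity
\[
  (x+y_j)\cdot\nabla U_j+2t\,\partial_tU_j=0
\]
by $|y_j|$ and passing to the limit, we find $\nu\cdot\nabla V=0$. We may thus regard $V$ as a
non-constant flow on $\R^{n-1}\times(-\infty,0)$.

The function $v(y,s):=V(e^{-s/2}y,-e^{-s})$ has bounded spatial derivatives of all orders and solves
$\partial_sv=\cT(v)$ on $\R^{n-1}\times\R$. Its Gaussian energy is bounded and satisfies
$\frac{\mathrm d}{\mathrm ds}E(v)=-\norm{\partial_sv}_\rho^2$. Hence, along some sequence
$\sigma_j\to-\infty$, the maps $v(\cdot,\sigma_j+\cdot)$ converge in $C^\infty_\loc$ to a shrinker
$\R^{n-1}\to N$ with bounded gradient. By assumption, this shrinker is constant, and so
$E(v(\sigma_j))\to0$. As $E(v(s))$ is non-negative and non-increasing, it vanishes identically. This
contradicts $|\nabla V(0,-1)|\ge c$. Therefore, $W$ is conical, and Theorem~\ref{THM:MAIN} applies.

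If $u$ is of type~I everywhere, Theorem~\ref{THM:MAIN}(i) provides a punctured neighborhood of each
point on which $u$ extends smoothly to $t=T$. The last claim follows from the compactness of $M$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BD} P.~Biernat and R.~Donninger. Construction of a spectrally stable self-similar blowup
solution to the supercritical corotational harmonic map heat flow. \emph{Nonlinearity} 31 (2018).

\bibitem{BDS} P.~Biernat, R.~Donninger, and B.~Sch\"orkhuber. Stable self-similar blowup in the
supercritical heat flow of harmonic maps. \emph{Calc. Var. Partial Differential Equations} 56
(2017), no.~171.

\bibitem{CD} Y.~Chen and W.-Y.~Ding. Blow-up and global existence for heat flows of harmonic maps.
\emph{Invent. Math.} 99 (1990), 567--578.

\bibitem{CS} Y.~Chen and M.~Struwe. Existence and partial regularity results for the heat flow for
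harmonic maps. \emph{Math. Z.} 201 (1989), 83--103.

\bibitem{CJ} R.~Chill and M.~A.~Jendoubi. Convergence to steady states in asymptotically autonomous
semilinear evolution equations. \emph{Nonlinear Anal.} 53 (2003), 1017--1039.

\bibitem{ChS} O.~Chodosh and F.~Schulze. Uniqueness of asymptotically conical tangent flows.
\emph{Duke Math. J.} 170 (2021), 3601--3657.

\bibitem{CM} T.~H.~Colding and W.~P.~Minicozzi~II. Uniqueness of blowups and {\L}ojasiewicz
inequalities. \emph{Ann. of Math.} 182 (2015), 221--285.

\bibitem{CG} J.-M.~Coron and J.-M.~Ghidaglia. Explosion en temps fini pour le flot des applications
harmoniques. \emph{C. R. Acad. Sci. Paris S\'er. I} 308 (1989), 339--344.

\bibitem{ES} J.~Eells and J.~H.~Sampson. Harmonic mappings of Riemannian manifolds.
\emph{Amer. J. Math.} 86 (1964), 109--160.

\bibitem{Fa} H.~Fan. Existence of the self-similar solutions in the heat flow of harmonic maps.
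\emph{Sci. China Ser. A} 42 (1999), 113--132.

\bibitem{GH} M.~Grayson and R.~S.~Hamilton. The formation of singularities in the harmonic map heat
flow. \emph{Comm. Anal. Geom.} 4 (1996), 525--546.

\bibitem{GJ} R.~E.~Greene and H.~Jacobowitz. Analytic isometric embeddings. \emph{Ann. of Math.} 93
(1971), 189--204.

\bibitem{Ha} R.~S.~Hamilton. \emph{Harmonic Maps of Manifolds with Boundary}. Lecture Notes in
Math.~471, Springer, 1975.

\bibitem{HZ} S.~Hirsch and J.~J.~Zhu. Uniqueness of blowups for forced mean curvature flow.
Preprint, 2023.

\bibitem{HT} S.-Z.~Huang and P.~Tak\'a\v{c}. Convergence in gradient-like systems which are
asymptotically autonomous and analytic. \emph{Nonlinear Anal.} 46 (2001), 675--698.

\bibitem{KPSY} P.~Knopf, A.~Poiatti, J.~Stange, and S.~Yayla. Long-time dynamics of a bulk-surface
convective Cahn--Hilliard system: Pullback attractors and convergence to equilibrium.
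arXiv:2603.10923, 2026.

\bibitem{LZ} T.-K.~Lee and X.~Zhao. Uniqueness of conical singularities for mean curvature flows.
\emph{J. Funct. Anal.} 286 (2024).

\bibitem{LW99} F.~Lin and C.~Wang. Harmonic and quasi-harmonic spheres. \emph{Comm. Anal. Geom.} 7
(1999), 397--429.

\bibitem{LW} F.~Lin and C.~Wang. \emph{The Analysis of Harmonic Maps and Their Heat Flows}. World
Scientific, 2008.

\bibitem{Lo} S.~{\L}ojasiewicz. Une propri\'et\'e topologique des sous-ensembles analytiques
r\'eels. In \emph{Les \'Equations aux D\'eriv\'ees Partielles}, CNRS, Paris, 1963, 87--89.

\bibitem{Sc} R.~Schoen. Analytic aspects of the harmonic map problem. In \emph{Seminar on Nonlinear
Partial Differential Equations}, Springer, 1984, 321--358.

\bibitem{Sch} F.~Schulze. Uniqueness of compact tangent flows in mean curvature flow.
\emph{J. Reine Angew. Math.} 690 (2014), 163--172.

\bibitem{Si} L.~Simon. Asymptotics for a class of non-linear evolution equations, with applications
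to geometric problems. \emph{Ann. of Math.} 118 (1983), 525--571.

\bibitem{St} M.~Struwe. On the evolution of harmonic maps in higher dimensions.
\emph{J. Differential Geom.} 28 (1988), 485--502.

\bibitem{To} P.~Topping. Winding behaviour of finite-time singularities of the harmonic map heat
flow. \emph{Math. Z.} 247 (2004), 279--302.

\bibitem{Wh} B.~White. Nonunique tangent maps at isolated singularities of harmonic maps.
\emph{Bull. Amer. Math. Soc.} 26 (1992), 125--129.

\end{thebibliography}

\end{document}
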